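\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\wti}{\widetilde}
\newcommand{\hatt}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

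\title[Fredholm Determinants and Evans Functions]
{(Modified) Fredholm Determinants, Their Derivatives, and Evans Functions:
Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Returning to the work of Gesztesy, Latushkin, and Zumbrun \cite{GLZ08}, we give
short proofs of both of its main results. The first expands the (modified)
Fredholm determinant of an analytic operator family at a point where the family
is not invertible. The second represents the characteristic determinant of a
Schr\"odinger operator on a cylinder as a renormalized limit of Galerkin Evans
functions. Both are deduced from the classical formula for a finite-rank
perturbation of a determinant.

To pass from compactly supported to integrable potentials, we cut off the Jost
solutions instead of the potential. This leaves the Evans function exactly
unchanged, so that no convergence theory for Jost solutions is required. We also
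weaken the hypotheses of the second result and improve its rate of convergence
from $J^{(d-4)/4}$ to $J^{(d-4)/2}$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The linear stability of a standing or traveling wave is governed by the spectrum
of a differential operator whose coefficients have limits at infinity. Two
analytic functions of the spectral parameter $z$ detect its discrete
eigenvalues. One is the {\it Evans function} \cite{AGJ90}, \cite{Ev75}, a
Wronskian of solutions decaying at $+\infty$ and at $-\infty$. Its first nonzero
Taylor coefficient at $z=0$ enters the {\it stability index}, which counts
unstable eigenvalues modulo two. The other is the (modified) {\it Fredholm
determinant} of a Birman--Schwinger operator, which makes sense in several
dimensions as well.

For scalar Schr\"odinger operators the equality of the two functions goes back
to Jost and Pais \cite{JP51}; see also \cite{KS04}. Gesztesy and Makarov
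\cite{GM04} derived it from the theory of semi-separable kernels (cf.\
\cite[Ch.\ XIII]{GGK00}), in which an integral operator is split into a Volterra
part and a finite-rank part. This was extended in \cite{CGPST14} to
operator-valued potentials over a scalar background. Systems with several
distinct decay rates are harder: for a merely integrable potential the Volterra
integrals that would define the Jost solutions may diverge, and the solutions
are not unique. Gesztesy, Latushkin, and Makarov \cite{GLM07} settled this case.
They construct the solutions from mixed Volterra--Fredholm equations, show that
the Wronskian does not depend on the choices made, truncate the potential, and
pass to the limit on both sides of the identity. Karambal and Malham \cite{KM15}
gave a more direct argument through the transmission coefficient, for bounded
continuous potentials that are integrable with weight $1+x^2$. For a recent
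application of the identity we refer to \cite{GZL26}.

Building on \cite{GLM07} and \cite{GM04}, Gesztesy, Latushkin, and Zumbrun
\cite{GLZ08} obtained two main results. In this paper we reprove both.

The first, \cite[Theorems 2.3 and 2.7]{GLZ08}, expands ${\det}_p(I-A(z))$,
$p=1,2$, at $z=0$ when $1$ is an eigenvalue of $A(0)$. The original proof
follows the Riesz projection of $A(z)$ as $z$ varies, straightens it by Wolf's
similarity transformation, and reaches $p=2$ by trace class approximation. In
Theorem \ref{t2.3} we keep the projection fixed and treat $p=1,2$ at once by a
Schur complement. This device is a standard one in spectral theory (cf.\
\cite{LS20}, \cite{SZ07}). The formulas for the stability index in
\cite[Theorems 3.7--3.9]{GLZ08} then follow from one differentiation in the
coupling constant; see Theorem \ref{t3.4}.

The second, \cite[Theorems 4.9 and 4.15]{GLZ08}, concerns a cylinder of
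dimension $d=2,3$ and the Evans functions $\cE_J$ of the Galerkin systems of
\cite{LPSS00}. It states that $e^{\Theta_J}\cE_J$, with an explicit exponent
$\Theta_J$, equals the truncated $2$-modified determinant and converges to the
full one. The Galerkin systems have many distinct decay rates, and the original
proof quotes the main theorem of \cite{GLM07} at this point. We prove the
required identity from scratch in Theorem \ref{t3.3}. Its compactly supported
case is the known Volterra computation of \cite{GM04}. For the general case we
take {\it any} Jost solutions, deform them far out into the free exponentials,
and read off the potential from the differential equation. The new potential is
compactly supported and $L^1$-close to the old one, and its Evans function is
the same by construction. Thus only the determinant has to be passed to the
limit, and the independence of the Wronskian from all choices comes as a
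by-product. We have not found this argument in the literature. The result on the
cylinder is then obtained in Theorems \ref{t4.1} and \ref{t4.3}.

Our only outside tools are textbook facts on trace ideals and Levinson's
theorem. The latter serves solely to guarantee that the solutions in the
definition of the Evans function exist. A few constants and one sign are
misprinted in \cite{GLZ08}; the corrections are recorded in Remarks \ref{r2.4}
and \ref{r4.2}.

{\bf Plan of the paper.}
Section \ref{s2} contains the finite-rank formula and the perturbation
expansion. Section \ref{s3} identifies the Evans function of a one-dimensional
system with a Fredholm determinant and evaluates the derivative in the scalar
case. Section \ref{s4} treats the cylinder.

\section{The perturbation expansion for (modified) Fredholm determinants}
\label{s2}

In this section we treat trace class and Hilbert--Schmidt operators
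simultaneously. Throughout, $\cH$ is a complex separable Hilbert space,
$p\in\{1,2\}$, $\cB_p(\cH)$ is the corresponding trace ideal, and
${\det}_1=\det$. The letter $c$ denotes constants that may change from line to
line.

\subsection{Finite-rank perturbations}
We use the following standard facts (cf.\ \cite[Ch.\ IV]{GK69},
\cite[Chs.\ 3, 9]{Si05}). If $A,B\in\cB_p(\cH)$, and $\lambda_k$ are the nonzero
eigenvalues of $A$ counted with algebraic multiplicity, then
\begin{align}
&{\det}_p(I-A)=\prod_k(1-\lambda_k)e^{(p-1)\lambda_k},\qquad
\tr(A)=\sum_k\lambda_k\ \text{ if $p=1$}, \label{2.1}\\
&{\det}_p((I-A)(I-B))={\det}_p(I-A)\,{\det}_p(I-B)\,e^{-(p-1)\tr(AB)},
\label{2.2}\\
&A\mapsto{\det}_p(I-A)\ \text{ is Lipschitz on bounded subsets of $\cB_p(\cH)$}.
\label{2.3}
\end{align}
Moreover, for bounded operators $A,B$, possibly between different spaces, $AB$
and $BA$ have the same nonzero eigenvalues with the same algebraic
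multiplicities. Hence
\begin{equation}
{\det}_p(I-AB)={\det}_p(I-BA)\quad\text{if $AB,BA\in\cB_p$}, \label{2.4}
\end{equation}
and for $p=1$ the traces agree as well.

The next lemma is the Weinstein--Aronszajn determinant formula (cf.\
\cite[Sect.\ IV.6]{Ka80}). Its rank-one case with $p=2$ appears, for instance,
in the recent Jost--Pais paper \cite{KVW26}.

\begin{lemma}\label{l2.1}
Let $C\in\cB_p(\cH)$ with $I-C$ invertible, let $\dim(\cX)<\infty$, and let
$U\colon\cX\to\cH$ and $V\colon\cH\to\cX$ be bounded. Then
\begin{equation}
{\det}_p(I-C-UV)={\det}_p(I-C)\,{\det}_{\cX}\big(I-V(I-C)^{-1}U\big)\,
e^{(p-1)\tr(VU)}. \label{2.5}
\end{equation}
\end{lemma}
\begin{proof}
Write $I-C-UV=(I-C)(I-F)$ with $F=(I-C)^{-1}UV$ and apply \eqref{2.2}. By
\eqref{2.1} and \eqref{2.4},
${\det}_p(I-F)={\det}_\cX(I-V(I-C)^{-1}U)\,e^{(p-1)\tr(F)}$. Finally,
$\tr(F)-\tr(CF)=\tr(UV)=\tr(VU)$.
\end{proof}

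\subsection{Analytic families}

\begin{hypothesis}\label{h2.2}
Suppose that $A(z)=A_0+A_1z+O(z^2)$ is analytic near $z=0$ with values in
$\cB_p(\cH)$, and that $1$ is an eigenvalue of $A_0$.
\end{hypothesis}

Let $P_0$ be the Riesz projection of $A_0$ at $1$, let $n_0$ be its rank, and
put $Q_0=I-P_0$. The restriction $D_0$ of $A_0-I$ to $P_0\cH$ is nilpotent. Fix
a Jordan basis for it, in which $D_0$ has $\nu_0$ entries $1$ just above the
diagonal and zeros elsewhere. Then $m=n_0-\nu_0$ is the geometric multiplicity
of the eigenvalue. Write $P_0A_1P_0$ in this basis, delete the $\nu_0$ rows and
the $\nu_0$ columns in which $D_0$ is nonzero, and call the remaining
$m\times m$ matrix $\wti A_1$. Finally, put
\[
d_p={\det}_{p,Q_0\cH}(I-Q_0A_0Q_0)\neq0.
\]

\begin{theorem}\label{t2.3}
Assume Hypothesis \ref{h2.2}. Then, as $z\to0$,
\begin{align}
{\det}_p(I-A(z))
&=[d_p+O(z)]\,e^{(p-1)n_0}(-1)^{n_0}
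{\det}_{P_0\cH}\big(D_0+P_0[A_1+O(z)]P_0z\big) \label{2.6}\\
&=d_p\,e^{(p-1)n_0}\det\big(\wti A_1\big)(-z)^{m}+O\big(z^{m+1}\big).
\label{2.7}
\end{align}
If the eigenvalue is semisimple $($in particular, if it is simple$)$, then
$m=n_0$, $\wti A_1=P_0A_1P_0$, and
\begin{equation}
{\det}_p(I-A(z))=e^{-(p-1)n_0}\,{\det}_p(I-P_0-A_0)\,
{\det}_{P_0\cH}(P_0A_1P_0)\,z^{n_0}+O\big(z^{n_0+1}\big). \label{2.8}
\end{equation}
\end{theorem}
\begin{proof}
We have $A(z)=C+UV$, where $C=Q_0A(z)$, $V=P_0A(z)$, and $U$ is the inclusion of
$\cX=P_0\cH$ into $\cH$. By \eqref{2.1} and \eqref{2.3},
${\det}_p(I-C)=d_p+O(z)$, and $(I-C)^{-1}$ exists and is bounded near $z=0$.
Since $A_0$ commutes with $P_0$, both $VQ_0$ and $CU$ are $O(z)$. The identity
$(I-C)^{-1}=I+Q_0(I-C)^{-1}C$ therefore gives
\[
V(I-C)^{-1}U=VU+O\big(z^2\big)=I+D_0+P_0A_1P_0z+O\big(z^2\big).
\]
As $\tr(VU)=n_0+O(z)$, Lemma \ref{l2.1} yields \eqref{2.6}.

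In the last determinant in \eqref{2.6}, extract a factor $z$ from each of the
$m$ columns in which $D_0$ vanishes, and then set $z=0$. The other $\nu_0$
columns become unit vectors with their entry $1$ just above the diagonal.
Expansion along them gives $(-1)^{\nu_0}\det\big(\wti A_1\big)$, which proves
\eqref{2.7}.

The operator $P_0+A_0$ equals $A_0$ on $Q_0\cH$ and has only the eigenvalue $2$
on $P_0\cH$. Thus ${\det}_p(I-P_0-A_0)=(-1)^{n_0}e^{2(p-1)n_0}d_p$ by
\eqref{2.1}, and \eqref{2.8} follows from \eqref{2.7}.
\end{proof}

\begin{remark}\label{r2.4}
The cases $p=1$ and $p=2$ are Theorems 2.3 and 2.7 of \cite{GLZ08}. In the last
two formulas of the latter, the factor $e^{-n_0}$ in \eqref{2.8} is printed as
$e^{n_0}$ and as $1$, respectively. The example $\cH=\bbC$, $A(z)=1+z$ confirms
the value given here, since then ${\det}_2(I-A(z))=-ze^{1+z}$ and
${\det}_2(I-P_0-A_0)=-e^2$.
\end{remark}

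\section{One-dimensional Schr\"odinger operators}\label{s3}

In this section we compare the Evans function of a matrix Schr\"odinger equation
with a Fredholm determinant. The operator norm of a matrix is denoted by
$|\cdot|$.

\subsection{The Jost--Pais formula for systems}

\begin{hypothesis}\label{h3.1}
Suppose that $\kappa=\diag\{\kappa_1,\dots,\kappa_N\}$ with $\Re(\kappa_j)>0$,
and that $W=vu$ with $u,v\in L^2(\bbR)^{N\times N}$.
\end{hypothesis}

We consider the equation
\begin{equation}
Y''=\big(\kappa^2+W\big)Y, \label{3.1}
\end{equation}
whose first-order form is
\begin{equation}
\cY'=(\cA+R)\cY,\qquad
\cA=\begin{pmatrix}0&I\\ \kappa^2&0\end{pmatrix},\quad
R=\begin{pmatrix}0&0\\ W&0\end{pmatrix}. \label{3.2}
\end{equation}
By {\it Jost solutions} we mean any $N\times N$ matrix solutions $Y_\pm$ of
\eqref{3.1} such that
\begin{equation}
Y_\pm(x)e^{\pm\kappa x}\to I,\quad Y_\pm'(x)e^{\pm\kappa x}\to\mp\kappa
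\quad\text{as $x\to\pm\infty$}. \label{3.3}
\end{equation}
They exist by Levinson's theorem \cite[Theorem 1.3.1]{Ea89}: if $\cA$ is
constant and diagonalizable, $R$ is integrable, and $\cA\xi=\mu\xi$, then at
either end of the line there is a solution with $e^{-\mu x}\cY(x)\to\xi$. Here
one takes for $\xi$ the columns of the eigenvector matrix
$B=\left(\begin{smallmatrix}I&I\\-\kappa&\kappa\end{smallmatrix}\right)$, whose
determinant is $\det(2\kappa)$. The {\it Evans function} is
\begin{equation}
\cE=\frac{1}{\det(2\kappa)}
\det\begin{pmatrix}Y_+(x)&Y_-(x)\\ Y_+'(x)&Y_-'(x)\end{pmatrix}. \label{3.4}
\end{equation}
It does not depend on $x$, because $\tr(\cA+R)=0$.

\begin{remark}\label{r3.2}
This is the normalization of \cite{GLM07} adopted in \cite{GLZ08}. Indeed, let
$Q_k$ be the spectral projection of $\cA$ for the eigenvalues with real part
$\varkappa_k$. The Evans function of \cite{GLM07} is
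$\det\big(\sum_k\cY^{(k)}(0)\big)$, where the $\cY^{(k)}=\cY^{(k)}Q_k$ are
matrix solutions of \eqref{3.2} with
$\cY^{(k)}(x)=e^{x\cA}Q_k+o(e^{\varkappa_kx})$ as $\varkappa_kx\to-\infty$. The
product $\big(\sum_k\cY^{(k)}\big)B$ is then the matrix in \eqref{3.4} for one
choice of Jost solutions.
\end{remark}

The operator $G=(-d^2/dx^2+\kappa^2)^{-1}$ has the integral kernel $g(x-x')$,
where $g(x)=(2\kappa)^{-1}e^{-\kappa|x|}$. The Birman--Schwinger operator in
$L^2(\bbR)^N$ is
\[
K=-uGv.
\]
Here and below, such products denote the integral operators with the
corresponding kernels.

\begin{theorem}\label{t3.3}
Assume Hypothesis \ref{h3.1}. Then $K$ is of trace class and, for every choice
of Jost solutions,
\begin{equation}
\tr(K)=-\int_\bbR dx\,\tr\big((2\kappa)^{-1}W(x)\big),\qquad \det(I-K)=\cE.
\label{3.5}
\end{equation}
\end{theorem}
\begin{proof}
Write $G=S_+S_-$, where $S_\pm=(\kappa\pm d/dx)^{-1}$ has the kernel
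$e^{-\kappa|x-x'|}$ for $\pm(x-x')>0$ and zero otherwise. Then
$K=-(uS_+)(S_-v)$ is a product of two Hilbert--Schmidt operators, and
\begin{equation}
\|K\|_{\cB_1}\le c\,\|u\|_{L^2}\|v\|_{L^2}. \label{3.6}
\end{equation}
Its trace is $-\iint_{x'<x}dx\,dx'\,\tr\big(u(x)e^{-2\kappa(x-x')}v(x)\big)$,
which gives the first formula. We prove the second in two steps.

\smallskip
{\it Step 1. Suppose that, for some $r>0$, $u=v=0$ and $Y_\pm=e^{\mp\kappa x}$
when $\pm x>r$.} The identity
\[
g(x-x')=e^{-\kappa x}(2\kappa)^{-1}e^{\kappa x'}
+\mathbf 1_{\{x<x'\}}\,\kappa^{-1}\sinh(\kappa(x-x'))
\]
splits $K$ as $UV+C$, where $\cX=\bbC^N$,
\[
U\xi=ue^{-\kappa x}\xi,\qquad
Vf=-(2\kappa)^{-1}\int_\bbR dx\,e^{\kappa x}v(x)f(x),
\]
and $C=K-UV\in\cB_1$ is a Volterra operator. The kernel of $C^k$ is bounded by
$c^k|u(x)||v(x')|/(k-1)!$, so $C$ has spectrum $\{0\}$ and $\det(I-C)=1$.
Variation of constants gives
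\begin{equation}
Y_+(x)=e^{-\kappa x}
-\int_x^\infty dx'\,\kappa^{-1}\sinh(\kappa(x-x'))W(x')Y_+(x'), \label{3.7}
\end{equation}
whence $(I-C)^{-1}U\xi=uY_+\xi$. By Lemma \ref{l2.1},
\[
\det(I-K)=\det(a),\qquad
a=I+(2\kappa)^{-1}\int_\bbR dx\,e^{\kappa x}W(x)Y_+(x).
\]
For $x<-r$, \eqref{3.7} reads $Y_+=e^{-\kappa x}a+e^{\kappa x}b$ with a constant
matrix $b$. There the matrix in \eqref{3.4} equals
\[
B\begin{pmatrix}e^{-\kappa x}&0\\0&e^{\kappa x}\end{pmatrix}
\begin{pmatrix}a&0\\ b&I\end{pmatrix},
\]
so that $\cE=\det(a)$ as well.

\smallskip
{\it Step 2. The general case.} Fix a smooth $\chi\colon\bbR\to[0,1]$ equal to
$1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
\[
\chi_n=\chi(\,\cdot-n),\qquad Z=Y_+-e^{-\kappa x},\qquad
Y_{+,n}=e^{-\kappa x}+\chi_nZ.
\]
By \eqref{3.3}, $Ze^{\kappa x}$ and $Z'e^{\kappa x}$ tend to $0$ at $+\infty$.
For large $n$ and all $x\ge n$ we therefore have
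$|Y_{+,n}e^{\kappa x}-I|\le1/2$, and we can define a potential on $(n,\infty)$
by
\[
W_n=Y_{+,n}''Y_{+,n}^{-1}-\kappa^2
=\big(\chi_nWY_++2\chi_n'Z'+\chi_n''Z\big)e^{\kappa x}
\big(Y_{+,n}e^{\kappa x}\big)^{-1}.
\]
It vanishes for $x>n+1$, and $|W_n|\le3|W|+o(1)$ uniformly on $(n,n+1]$ as
$n\to\infty$. Define $Y_{-,n}$, and $W_n$ on $(-\infty,-n)$, from $Y_-$ in the
mirror-image way, and set $W_n=W$ on $[-n,n]$. Then $W_n$ has compact support
and $\int_{|x|>n}dx\,|W_n|\to0$. Factor $W_n=v_nu_n$ by taking $u_n=u$, $v_n=v$
on $[-n,n]$, and $u_n=|W_n|^{1/2}I$, $v_n=W_n/|W_n|^{1/2}$ elsewhere (with
$0/0=0$). Then $u_n\to u$ and $v_n\to v$ in $L^2$.

By construction, $Y_{\pm,n}$ solves \eqref{3.1} with the potential $W_n$ on the
half-line $\pm x\ge-n$. Continue it from there to $\bbR$ as a solution. These
solutions satisfy the assumption of Step 1, and they coincide with $Y_\pm$ on
$[-n,n]$. Evaluating \eqref{3.4} at $x=0$, we conclude that
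\[
\det(I+u_nGv_n)=\cE\quad\text{for all large $n$}.
\]
By \eqref{3.6} and \eqref{2.3}, the left-hand side tends to $\det(I-K)$.
\end{proof}

\subsection{The derivative at a zero eigenvalue}
This subsection is not needed in Section \ref{s4}. Let $N=1$, let
$W\in L^1(\bbR)$ be real-valued, $v=|W|^{1/2}$, $u=\sgn(W)v$, and
$H=-d^2/dx^2+V_\infty+W$ with $V_\infty>0$. We take $\kappa=V_\infty^{1/2}$,
which corresponds to $z=0$, and write $K_0$ for $K$. Define
\[
(T_\pm f)(x)=-\int_x^{\pm\infty}dx'\,\kappa^{-1}\sinh(\kappa(x-x'))W(x')f(x')
\]
on the space $X_\pm$ of continuous functions with finite norm
$\sup_x e^{\pm\kappa x}|f(x)|$. Iteration gives
$\|T_\pm^k\|\le(\|W\|_{L^1}/2\kappa)^k/k!$. Hence
$\Psi_{\pm,s}=(I-sT_\pm)^{-1}e^{\mp\kappa x}\in X_\pm$ is entire in $s$, and
these are Jost solutions for the potential $sW$. As in \cite{GLZ08}, we
introduce
\[
\Psi_\pm=\Psi_{\pm,1},\qquad \psi_\pm=-(I-T_\pm)^{-1}\Psi_\pm.
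\]

\begin{theorem}\label{t3.4}
Suppose that $0$ is an eigenvalue of $H$. Then $1$ is an algebraically simple
eigenvalue of $K_0$, and its Riesz projection $P_0$ satisfies
\begin{equation}
\det(I-P_0-K_0)=-\frac1{2\kappa}\int_\bbR dx\,e^{\pm\kappa x}W\psi_\pm
=\frac1{2\kappa}\int_\bbR dx\,W\Psi_+\Psi_-. \label{3.8}
\end{equation}
\end{theorem}
\begin{proof}
We show that all three expressions equal $\varphi'(1)$, where
$\varphi(s)=\det(I-sK_0)$. By reflection it suffices to treat the upper sign.
The function $h=e^{\kappa x}(\kappa\Psi_{+,s}-\Psi_{+,s}')$ tends to $2\kappa$
at $+\infty$ and has the integrable derivative $-se^{\kappa x}W\Psi_{+,s}$. In
particular, $e^{\kappa x}\Psi_{+,s}'$ is bounded along with
$e^{\kappa x}\Psi_{+,s}$. Letting $x\to-\infty$ in \eqref{3.4} and using
Theorem \ref{t3.3}, we get
\[
\varphi(s)=\frac{h(-\infty)}{2\kappa}
=1+\frac1{2\kappa}\int_\bbR dx\,e^{\kappa x}W\,s(I-sT_+)^{-1}e^{-\kappa x}.
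\]
The derivative of $s(I-sT_+)^{-1}$ is $(I-sT_+)^{-2}$, so $\varphi'(1)$ is the
second expression in \eqref{3.8}. By Fubini's theorem,
$\int(T_-f_-)Wf_+=\int f_-W(T_+f_+)$ for $f_\pm\in X_\pm$. Inserting
$e^{\kappa x}=(I-T_-)\Psi_-$ thus turns the second expression into the third.

Since $0$ is an eigenvalue, $\Psi_-$ is a nonzero multiple of $\Psi_+$. Hence
$\varphi(1)=0$, while $\varphi'(1)\ne0$ because
$\int W\Psi_+^2=-\int\big((\Psi_+')^2+\kappa^2\Psi_+^2\big)<0$. By \eqref{2.1},
$1$ is an algebraically simple eigenvalue of $K_0$. Now \eqref{2.8} with
$A(z)=(1+z)K_0$ gives $\varphi'(1)=\det(I-P_0-K_0)$.
\end{proof}

\begin{remark}\label{r3.5}
The family $K(z)=-u(-d^2/dx^2+V_\infty-z)^{-1}v$ has the derivative
$K_1=-uG^2v$ at $z=0$. Since $GW\Psi_+=-\Psi_+$, one has
$P_0=(v\Psi_+,\,\cdot\,)\,u\Psi_+\big/\int W\Psi_+^2$ and
$\tr(P_0K_1)=-\int\Psi_+^2\big/\int W\Psi_+^2$. Therefore \eqref{2.8} and
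\eqref{3.8} give the derivative that enters the stability index,
\[
\frac{d}{dz}\det(I-K(z))\Big|_{z=0}=-\frac1{2\kappa}\int_\bbR dx\,\Psi_+\Psi_-.
\]
\end{remark}

\section{The multi-dimensional problem}\label{s4}

In this section $d\in\{2,3\}$, $\Omega=(\bbR/2\pi\bbZ)^{d-1}$, and we consider
$-\Delta+V_\infty+W$ on the cylinder $\bbR\times\Omega$, with $V_\infty>0$ and
\[
W(x,y)=\sum_{j\in\bbZ^{d-1}}\hatt W_j(x)e^{ij\cdot y},\quad
(x,y)\in\bbR\times\Omega.
\]
For $z\in\bbC\backslash[V_\infty,\infty)$ put
\[
\kappa_j=\big(V_\infty+|j|^2-z\big)^{1/2},\quad \Re(\kappa_j)>0,\qquad
g_j(x)=(2\kappa_j)^{-1}e^{-\kappa_j|x|}.
\]
Fourier series identify $L^2(\bbR\times\Omega)$ with $\bigoplus_jL^2(\bbR)$. The
operator $\cK(z)=-(-\Delta+V_\infty-z)^{-1}W$ then becomes the block matrix whose
$(j,m)$ entry has the integral kernel
\begin{equation}
-g_j(x-x')\hatt W_{j-m}(x'). \label{4.1}
\end{equation}
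Let $\Pi_J$ be the orthogonal projection onto the $N_J$ modes with $|j|\le J$,
and set
\[
\cK_J(z)=\Pi_J\cK(z)\Pi_J,\quad \cF_{2,J}(z)={\det}_2(I-\cK_J(z)),\quad
\cF_2(z)={\det}_2(I-\cK(z)).
\]

\subsection{Galerkin Evans functions}
The Galerkin system at level $J$ is \eqref{3.1} with $N=N_J$,
$\kappa=\diag\{\kappa_j\}_{|j|\le J}$, and the potential
$\cW_J=\big(\hatt W_{j-m}\big)_{|j|,|m|\le J}$. We denote its Evans function
\eqref{3.4} by $\cE_J(z)$. With $\cA$ and $R$ as in \eqref{3.2}, we put
\begin{equation}
\wti\cK_J(z)=(d/dx-\cA)^{-1}R,\qquad
\Theta_J(z)=-\frac12\bigg(\int_\bbR dx\,\hatt W_0(x)\bigg)
\sum_{|j|\le J}\kappa_j^{-1}. \label{4.2}
\end{equation}
Let $I_n=[n-\frac12,n+\frac12)$. The space
$\ell^1(L^2)\subset L^1(\bbR)\cap L^2(\bbR)$ consists of the functions $f$ with
$\sum_{n\in\bbZ}\|f\|_{L^2(I_n)}<\infty$.

\begin{theorem}\label{t4.1}
Let $z\in\bbC\backslash[V_\infty,\infty)$, and suppose that the entries of
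$\cW_J$ lie in $L^1(\bbR)\cap L^2(\bbR)$. Then $\cK_J(z)$ and $\wti\cK_J(z)$ are
Hilbert--Schmidt operators, and
\begin{equation}
\cF_{2,J}(z)={\det}_2\big(I-\wti\cK_J(z)\big)=e^{\Theta_J(z)}\cE_J(z).
\label{4.3}
\end{equation}
If the entries lie in $\ell^1(L^2)$, then $\cK_J(z)$ is of trace class, and
\begin{equation}
\tr(\cK_J(z))=\Theta_J(z),\qquad \det(I-\cK_J(z))=\cE_J(z). \label{4.4}
\end{equation}
\end{theorem}
\begin{proof}
Discarding a zero direct summand, we regard $\cK_J$ as the operator $-G\cW_J$ in
$L^2(\bbR)^{N_J}$. The equation
$(d/dx-\cA)(f_1,f_2)^\top=R(\phi_1,\phi_2)^\top$ says that $f_2=f_1'$ and
$f_1''-\kappa^2f_1=\cW_J\phi_1$. Thus
\[
\wti\cK_J=\begin{pmatrix}\cK_J&0\\ (d/dx)\cK_J&0\end{pmatrix}.
\]
Both nonzero blocks are Hilbert--Schmidt, since $g,g',\cW_J\in L^2$. The first
equality in \eqref{4.3} follows from \eqref{2.4}, applied to $\wti\cK_J$ and the
projection onto the first component.

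Next, factor $\cW_J=vu$ with the bounded scalar function
$u=\min\{1,|\cW_J|^{1/2}\}$ and $v=\cW_J/u$. Both are in $L^2$, because
$|v|=\max\{|\cW_J|^{1/2},|\cW_J|\}$. The operators $\cK_J=-(Gv)u$ and $K=-u(Gv)$
are the two products of the same pair of bounded operators, so they have the
same nonzero eigenvalues. By Theorem \ref{t3.3}, $\tr(K)=\Theta_J$ and
$\det(I-K)=\cE_J$. In view of \eqref{2.1} this proves \eqref{4.3}, and also
\eqref{4.4} once $\cK_J$ is known to be of trace class.

The latter is a case of the Birman--Solomyak criterion
\cite[Theorem 4.5]{Si05}, and the usual weight argument verifies it directly.
With $\rho_n(x)=1+|x-n|$, write
\[
G\cW_J=\sum_{n\in\bbZ}\big(S_+\rho_n^{-1}\big)
\big(\rho_nS_-\mathbf 1_{I_n}\cW_J\big).
\]
Since $\rho_n(x)\le2+|x-x'|$ for $x'\in I_n$, the two factors have
Hilbert--Schmidt norms at most $c$ and $c\|\cW_J\|_{L^2(I_n)}$, with $c$
independent of $n$. Hence the series converges in trace norm.
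\end{proof}

\begin{remark}\label{r4.2}
Theorem \ref{t4.1} contains \cite[Lemma 4.13 and Theorem 4.15]{GLZ08}, where the
entries of $\cW_J$ are also assumed continuous. Two points should be noted in
comparing \eqref{4.2} with that paper. First,
$\int\hatt W_0=(2\pi)^{1-d}\iint W$, so the formula for $\Theta_J$ there must be
read with the normalized measure on $\Omega$. Second, the definition of
$\wti\cK_J$ is printed there with an extra minus sign; the computation in the
proof uses the sign in \eqref{4.2}.
\end{remark}

\subsection{The renormalized limit}

\begin{theorem}\label{t4.3}
Let $W\in L^2(\bbR\times\Omega)$ and $z\in\bbC\backslash[V_\infty,\infty)$. Then
$\cK(z)$ and $\cK_J(z)$ are Hilbert--Schmidt operators, and for $J\ge1$,
\begin{equation}
|\cF_2(z)-\cF_{2,J}(z)|\le c\,J^{(d-4)/2}. \label{4.5}
\end{equation}
In particular, if also $W\in L^1(\bbR\times\Omega)$, then
\begin{equation}
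\cF_2(z)=\lim_{J\to\infty}e^{\Theta_J(z)}\cE_J(z). \label{4.6}
\end{equation}
If $W\in L^2\big(\bbR;H^{3/2}(\Omega)\big)$, then
\begin{equation}
\|\cK(z)-\cK_J(z)\|_{\cB_2}\le c\,J^{(d-4)/2}. \label{4.7}
\end{equation}
The constants are independent of $J$ and locally uniform in $z$.
\end{theorem}
\begin{proof}
The entry \eqref{4.1} has squared Hilbert--Schmidt norm $\gamma_j\omega_{j-m}$,
where
\[
\gamma_j=\|g_j\|_{L^2}^2=\frac{1}{4|\kappa_j|^2\Re(\kappa_j)}
\le c\,(1+|j|)^{-3},\qquad \omega_\ell=\big\|\hatt W_\ell\big\|_{L^2}^2.
\]
Both sequences are summable over $\bbZ^{d-1}$, so $\cK,\cK_J\in\cB_2$. Moreover,
\[
\|\cK-\Pi_J\cK\|_{\cB_2}^2=\sum_{|j|>J}\gamma_j\sum_\ell\omega_\ell
\le c\,J^{d-4}.
\]
By \eqref{2.4}, $\cF_{2,J}={\det}_2(I-\Pi_J\cK)$, so \eqref{2.3} gives
\eqref{4.5}. Together with \eqref{4.3} this yields \eqref{4.6}.

If $|j|>J$ or $|m|>J$, then $|j|>J/2$ or $|j-m|>J/2$. When
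$\sum_\ell|\ell|^3\omega_\ell<\infty$, it follows that
\[
\|\cK-\cK_J\|_{\cB_2}^2\le\sum_{|j|>J/2}\gamma_j\sum_\ell\omega_\ell
+\sum_j\gamma_j\sum_{|\ell|>J/2}\omega_\ell\le c\,\big(J^{d-4}+J^{-3}\big),
\]
which proves \eqref{4.7}.
\end{proof}

\begin{remark}\label{r4.4}
In \cite[Theorem 4.9]{GLZ08} it is assumed that
$W\in L^2\big(\bbR;H^{3/2}(\Omega)\big)$ and that
$x\mapsto\|W(x,\cdot)\|_{L^\infty(\Omega)}$ is bounded and integrable. These
conditions imply all the hypotheses of Theorem \ref{t4.3}. The rate obtained
there in \eqref{4.5} and \eqref{4.7} is $J^{(d-4)/4}$.
\end{remark}

\end{document}
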